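\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem*{thm-intro}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\def\olB{\overline{B}}
\def\olP{\overline{\wp}}
\def\PS{\Phi_{\mathrm{SBB}}}
\def\Le{\Lambda_{\mathrm e}}
\def\cFe{\mathcal{F}_{\mathrm e}}
\def\cVe{\mathcal{V}_{\mathrm e}}
\def\bC{\mathbb{C}}
\def\bQ{\mathbb{Q}}
\def\bZ{\mathbb{Z}}
\def\bi{\mathbf{i}}
\def\bs{\backslash}
\def\tsum{{\textstyle\sum}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[A short construction of the SBB completion]
{A short construction of the Satake--Baily--Borel completion of a period map}
\author{Claude}
\date{Autonomous unpublished manuscript}

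\begin{abstract}
We give a short proof of the theorem of Green, Griffiths and Robles that the
graded quotients of limiting mixed Hodge structures complete a period map to a
map of compact Hausdorff spaces. The main step is an elementary trace
computation. The original gluing needs a correction, which we make; it changes
nothing in the cases where the original statement holds. We also give a short
proof that a power of the Hodge line bundle descends to the Stein factorization
of the completion.
\end{abstract}

\maketitle

%----------------------------------------------------------
\section{Introduction}
%----------------------------------------------------------

\subsection{The setup}\label{S:setup}

Let $\olB$ be a connected smooth projective variety, $Z=\bigcup Z_i$ a simple
normal crossing divisor, and $B=\olB\setminus Z$. We are given a polarized
integral variation of Hodge structure on $B$, effective of weight $n$, with
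lattice $V_\bZ$, polarization $Q$ and monodromy group $\Gamma$. As in
\cite{GGR}, the period map $\Phi:B\to\Gamma\bs D$ is taken to be proper. Its
image is denoted $\wp$.

Put $Z_I=\bigcap_{i\in I}Z_i$ and $Z_I^*=Z_I\setminus\bigcup_{j\notin I}Z_j$,
so that $Z_\emptyset^*=B$. Connected components count as separate strata,
without change of notation. The graded quotients of the limiting mixed Hodge
structures define a period map $\Phi_I$ on $Z_I^*$. It extends to a proper map
on a Zariski open set $X_I\subset Z_I$, the \emph{weight closure}
(\S\ref{S:closure}). Write its Stein factorization as
\[
  X_I\ \xrightarrow{\ \Phi_I'\ }\ \wp_I'\ \longrightarrow\ \wp_I=\Phi_I(X_I)\,,
\]
omitting the index when $I=\emptyset$. Let
$R_I'\subset R_I\subset X_I\times X_I$ be the sets of pairs with the same image
under $\Phi_I'$ and $\Phi_I$, respectively. Let $R'$ be the equivalence
relation on $\olB$ generated by all the $R_I'$, and $R^0$ the one generated by
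all the $R_I$.

\subsection{The completion}

Green, Griffiths and Robles take $\olB/R^0$ as the analog of the
Satake--Baily--Borel compactification, and $\olB/R'$ as its Stein factorization.
Their main theorem asserts that these are Hausdorff compactifications of $\wp$
and $\wp'$ \cite[\S\S3.2--3.3]{GGR}. For $R^0$ this needs a correction. Two
boundary points can be limits of points with equal periods and yet not be
$R^0$--equivalent. This happens for a double cover of a modular curve
(Appendix \ref{S:example}). We therefore use a relation $R$, defined in
\S\ref{S:statement}, in place of $R^0$.

\begin{thm-intro}[Theorem \ref{T:top}]
The spaces $\olP'=\olB/R'$ and $\olP=\olB/R$ are Hausdorff compactifications of
$\wp'$ and $\wp$. Each is the union of finite-to-one images of the
quasi-projective varieties $\wp_I'$. The maps $\PS':\olB\to\olP'$ and
$\PS:\olB\to\olP$ are continuous and proper, with projective fibres, and
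$\olP'\to\olP$ has finite fibres. Whenever $\olB/R^0$ is Hausdorff, $R=R^0$.
\end{thm-intro}

\begin{remark}
So the assertion of \cite{GGR} is proved for $\olB/R'$ in general, and for
$\olB/R^0$ in every case in which it is true. In the remaining cases $\PS$
factors through every $\Phi_I'$, but we do not claim that it factors through
every $\Phi_I$. A Hausdorff completion that does so always exists
(Remark \ref{R:all}); we do not know whether $\olP'$ is always finite over it.
\end{remark}

\subsection{Descent of the Hodge line bundle}

Suppose that the local monodromy is unipotent, and let $\cFe^p\subset\cVe$ be
the canonical extensions of the Hodge bundles. The line bundle considered in
\cite{GGR} is
\[
  \Le=\bigotimes_{p>n/2}\det\cFe^p\quad(n\text{ even}),\qquad
  \Le=\det\cFe^{(n+1)/2}\otimes\!\!\bigotimes_{p>(n+1)/2}\!\!
  (\det\cFe^p)^{\otimes2}\quad(n\text{ odd}).
\]

\begin{thm-intro}[Theorem \ref{T:descent}]
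Some positive power of $\Le$ is trivial near every fibre of $\PS'$, and so comes
from $\olP'$. For neat $\Gamma$ no power is needed.
\end{thm-intro}

\subsection{The argument, and earlier work}

To each $x\in\olB$ we attach the graded quotient $H(x)$ of the limiting mixed
Hodge structure, keeping the lattice and forgetting the polarization. The
completion is obtained in three steps.
\begin{enumerate}[label=(\roman*)]
\item A level set of $H$ is a finite union of fibres of the $\Phi_I'$
(Proposition \ref{P:finite}). The reason is that the Hodge projectors are
combinations of integral endomorphisms whose norms do not depend on the
polarization.
\item Limits of $R_I'$--equivalent pairs are $R'$--equivalent
(Proposition \ref{P:limits}). This is checked along arcs.
\item Chains of identifications have bounded length (Lemma \ref{L:chains}).
\end{enumerate}
The Hodge theory that we quote is listed in \S\ref{S:review}. It includes the
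algebraicity of period maps \cite{BBT}. That theorem is deep, but it is already
needed in \cite{GGR} to say that the $\wp_I$ are varieties, and it concerns one
stratum at a time.

In addition to this background, the proof in \cite{GGR} uses Siegel sets
\cite{BKT} and the several variable $\mathrm{SL}(2)$--orbit theorem \cite{CKS}.
Bakker, Filipazzi, Mauri and Tsimerman \cite{BFMT} have since constructed a
projective compactification, and Hu, Liu and Shen \cite{HLS} have given a proof
for normal period images without o-minimality. Projectivity is a stronger result,
which we neither use nor reprove.

The closest argument to ours is the study of equivalence relations that precedes
the algebraization in \cite{BFMT}. From it we take two ideas: to compare $R'$
with isomorphism of unpolarized integral Hodge structures, and to adjoin the
closure of $R_\emptyset$. That argument passes to an auxiliary Calabi--Yau
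variation, its minimal quotients and their transcendental parts, as does
\cite{HLS}. It also uses the positivity of the Hodge bundle, and the finiteness
of arithmetic orbits of polarizations with given discriminant (cf.\ \cite{NN}).
Steps (i) and (ii) replace all of these. The use of the Schwarz lemma in (i) is
modeled on Griffiths's proof of properness \cite{Gr}, and (iii) is a standard
countability argument (cf.\ \cite[Chapter 9]{Ko}).

For the descent we follow the plan of \cite{GGR}: the reduced limit filtration
(see \cite{KP}) is constant along a fibre, and Kronecker's theorem applies to the
resulting character. Another treatment of the second point is in \cite{BFMT}.
Here Lemma \ref{L:unity} replaces the computations of \cite[\S\S6--7]{GGR}.

\tableofcontents

%----------------------------------------------------------
\section{Review of period maps at infinity}\label{S:review}
%----------------------------------------------------------

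A \emph{Hodge structure} will mean a finite direct sum of pure polarizable
integral Hodge structures. All endomorphisms and polarizations respect the
grading by weight. Polarizations are rational, and isomorphisms need not preserve
them.

\subsection{Limiting mixed Hodge structures}\label{S:lmhs}

Take a polydisc chart $(t,w)$ centered at $b\in Z_J^*$, with $Z_j=\{t_j=0\}$ for
$j\in J$. Put $z_j=\log t_j/2\pi\bi$, and let $\widetilde\Phi(z,w)$ be a lift of
$\Phi$. Let $T_j$ be the local monodromies. Choose $e>0$ with every $T_j^e$
unipotent, and put $N_j=e^{-1}\log T_j^e$. By the nilpotent orbit theorem
\cite[(4.12)]{Sch},
\[
  \psi=\exp(-\tsum_{j\in J}z_jN_j)\,\widetilde\Phi
\]
is a holomorphic function of $(t^{1/e},w)$ on the whole polydisc, with values in
the compact dual of $D$. For $I\subset J$ and $x\in Z_I^*$ in the chart, the
limit Hodge filtration at $x$ is
\[
  F(x)=\exp(\tsum_{j\in J\setminus I}z_jN_j)\,\psi(x)\,,
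\]
a choice of branches being understood. We use the following results of Schmid
\cite[(6.16)]{Sch} and Cattani--Kaplan \cite[Theorem 3.3]{CK}.
\begin{enumerate}[label=(L\arabic*)]
\item\label{L1} The weight filtration $W^I$ of $\sum_{i\in I}a_iN_i$, centered at
$n$, is independent of the $a_i>0$. The pair $(W^I,F(x))$ is a mixed Hodge
structure polarized by $N_I=\sum_{i\in I}N_i$, and the $N_i$, $i\in I$, are
morphisms of type $(-1,-1)$. The filtration $F(x)$ satisfies Griffiths
transversality along $Z_I^*$.
\item\label{L2} For any $a_j>0$, the filtration induced by $W^J$ on
$\Gr_k^{W^I}$ is the weight filtration of $\sum_{j\in J\setminus I}a_jN_j$,
centered at $k$.
\end{enumerate}

Let $H(x)$ be the Hodge structure induced by $F(x)$ on the lattice
$L_I=\Gr^{W^I}V_\bZ$. Its isomorphism class is independent of all choices. It is
polarized by the form $Q_I$ obtained from $Q$ and the Lefschetz decomposition for
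$N_I$. Let $D_I$ be the period domain of $(L_I,Q_I)$. Then $x\mapsto H(x)$ gives
$\Phi_I:Z_I^*\to\Gamma_I\bs D_I$. Here $\Gamma_I\subset\Gamma$ may be any subgroup
that centralizes the $N_i$, $i\in I$, and contains the monodromy along $Z_I^*$.
(Recording only the primitive parts, as in \cite{GGR}, gives the same fibres.)

Finally, Hodge symmetry shows that an effective mixed Hodge structure $M$
satisfies
\begin{equation}\label{E:count}
  \tsum_{p\ge1}\dim F^pM\ =\ \tfrac12\,\tsum_k\,k\dim\Gr^W_kM\,.
\end{equation}

\subsection{Weight closures}\label{S:closure}

Put $c(x)=\sum_kk^2\dim\Gr_k^{W^I}$ for $x\in Z_I^*$, and call this value $c_I$.
The number $c(x)$ depends only on $H(x)_\bQ$. If $b\in Z_J^*\subset Z_I$, then
\ref{L2} gives $c(b)\ge c_I$. Equality holds exactly when $W^J=W^I$, that is,
when every $N_j$ acts trivially on $L_I$. So the weight closure, written
$Z_I\cap Z_\pi$ in \cite{GGR}, is
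\begin{equation}\label{E:XI}
  X_I=\{b\in Z_I\mid c(b)=c_I\}\,.
\end{equation}
It is the locus where the local monodromy acts on $L_I$ with finite order.

For $x\in Z_I$ near a point of $X_I$, the structure $H(x)$ is induced on $L_I$ by
$\psi(x)$. The numbers $\dim(\psi^p(x)\cap W^I_k)$ are upper semicontinuous, and
their sum over $p$ is constant by \eqref{E:count}. So they are locally constant,
and $H(x)$ is holomorphic in $(t^{1/e},w)$. This extends $\Phi_I$ to $X_I$, and
$\Phi_I(x)$ still determines $H(x)$ up to isomorphism. Since $\Phi$ is proper,
$X_\emptyset=B$.

\subsection{Global properties}

\begin{enumerate}[label=(G\arabic*)]
\item\label{G1} For a suitable invariant metric on $D_I$, horizontal holomorphic
maps from the upper half plane do not increase distance \cite[\S3]{Sch}. The map
$\Phi_I:X_I\to\Gamma_I\bs D_I$ is proper \cite[\S9]{Gr}.
\item\label{G2} The space $\wp_I'$ is a normal quasi-projective variety, and
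$R_I'$ and $R_I$ are Zariski closed in $X_I\times X_I$
\cite[Theorem 1.1]{BBT}.
\item\label{G3} A continuous map from a connected space to $D_I$ or
$\Gamma_I\bs D_I$ is constant if its values are all isomorphic as rational Hodge
structures. Indeed, its image is a countable connected metrizable space.
\end{enumerate}

The theorem cited in \ref{G2} says that a period map to an arithmetic quotient
$G\bs D_I$ is a morphism to a quasi-projective variety followed by a closed
embedding. Enlarging the image of $\Gamma_I$ to such a $G$ does not change
$\Phi_I'$. To treat $R_I$, take a torsion-free normal subgroup $G_0\subset G$ of
finite index. On the corresponding finite cover of $X_I$, the fibre relation
modulo $\Gamma_I\cap G_0$ is open and closed in the one modulo $G_0$. It is
therefore algebraic, and $R_I$ is its image. (Compare \cite[\S1.1]{LS}.)

By \ref{G2}, the closures $\overline{R_I'}$ and $\overline{R_I}$ in
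$\olB\times\olB$ are the same in the classical and Zariski topologies.

%----------------------------------------------------------
\section{The level sets of $H$}
%----------------------------------------------------------

Define an equivalence relation on $\olB$ by
\[
  E=\{(x,y)\mid H(x)\simeq H(y)\}\,.
\]
We have $R'\subset R^0\subset E$, and $c$ is constant on $E$--classes. The result
of this section is the following.

\begin{proposition}\label{P:finite}
Every $E$--class is a finite union of fibres of the maps $\Phi_I'$.
\end{proposition}

\subsection{Norms that do not depend on the polarization}

Let $H$ be a Hodge structure, with Hodge projectors $\pi^{p,q}$ and Weil operator
$C=\sum\bi^{p-q}\pi^{p,q}$. Given a polarization, let $g^\dagger$ be the adjoint
of an endomorphism $g$ with respect to it. For real $g$, the adjoint and the
Hilbert--Schmidt norm with respect to the Hodge metric are
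\begin{equation}\label{E:norm}
  g^*=Cg^\dagger C^{-1}\,,\qquad \|g\|^2=\tr(g\,C\,g^\dagger\,C^{-1})\,.
\end{equation}
Define a lattice
\[
  \mathfrak a=\{a\in\End(H_\bZ)\mid
  a^\dagger\text{ is the same for all polarizations of }H\}\,.
\]
(Its elements need not be morphisms of Hodge structure.) By \eqref{E:norm}, the
norm of $a\in\mathfrak a$ does not depend on the polarization. The conditions
defining $\mathfrak a$ are $\bQ$--linear, and $(\pi^{p,q})^\dagger=\pi^{q,p}$ for
every polarization. Hence $\mathfrak a\otimes\bC$ contains all the $\pi^{p,q}$,
and with them $C^{\pm1}$.

\subsection{Proof of Proposition \ref{P:finite}}

A fibre of $\Phi_I$ in $X_I$ is projective and lies in one $E$--class. Its finitely
many connected components are fibres of $\Phi_I'$. So it is enough to show that
$\Phi_I$ takes finitely many values on $\{x\in Z_I^*\mid H(x)\simeq H\}$, for each
$I$ and $H$.

Suppose instead that this set contains points $x_\nu$ with distinct images. We may
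assume that $x_\nu\to b\in Z_I$. In a chart at $b$, each $H(x_\nu)$ is a Hodge
structure on $(L_I,Q_I)$, with Weil operator $C_\nu$ and norm $\|\cdot\|_\nu$. Fix
a basis $\{a_i\}$ of $\mathfrak a$, and transport it by an isomorphism
$H\simeq H(x_\nu)$ to elements $a_{i,\nu}\in\End(L_I)$. Since $Q_I$ pulls back to
a polarization of $H$:
\begin{itemize}
\item the norms $\|a_{i,\nu}\|_\nu$ do not depend on $\nu$;
\item the projectors of $H(x_\nu)$, and $C_\nu^{\pm1}$, are linear combinations of
the $a_{i,\nu}$ with coefficients that do not depend on $\nu$.
\end{itemize}

\emph{Case 1: $b\in X_I$.} The $H(x_\nu)$ converge in $D_I$, so the norms
$\|\cdot\|_\nu$ are uniformly comparable. The $a_{i,\nu}$ are integral and bounded,
and so range over a finite set. Then so do the projectors, and hence the points
$H(x_\nu)\in D_I$. This is a contradiction.

\smallskip

\emph{Case 2: $b\notin X_I$.} Some $T_j$, $j\notin I$, induces an isometry $\gamma$
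of $(L_I,Q_I)$ of infinite order. Apply \ref{G1} in the variable $z_j$. Since
$\operatorname{Im}z_j(x_\nu)\to\infty$, the distance from $H(x_\nu)$ to
$\gamma H(x_\nu)$ tends to zero. Write $H(x_\nu)=g_\nu o$, with $o\in D_I$ fixed and
$g_\nu$ a real isometry. Then $g_\nu^{-1}\gamma g_\nu$ approaches the stabilizer of
$o$, which is compact and unitary for the Hodge metric at $o$. Therefore
\[
  \|\gamma^{\pm1}\|_\nu^2\ \longrightarrow\ r=\operatorname{rank}L_I\,.
\]
On the other hand $\gamma^\dagger=\gamma^{-1}$, so
\[
  \|\gamma\|_\nu^2=\tr(\gamma\,C_\nu\,\gamma^{-1}C_\nu^{-1})
  =\sum_{i,k}\lambda_{ik}\tr(\gamma\,a_{i,\nu}\,\gamma^{-1}a_{k,\nu})
\]
with constants $\lambda_{ik}$ independent of $\nu$. The traces on the right are
integers. They are bounded, because all four factors have bounded norm. So
$\|\gamma\|^2_\nu$ takes finitely many values, and equals $r$ for large $\nu$. The
$r$ positive eigenvalues of $\gamma\gamma^*$ then have sum $r$ and product $1$, and
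so all equal $1$. Thus $\gamma$ is unitary and integral, hence of finite order.
This is again a contradiction. \qed

\subsection{Connected components}

\begin{lemma}\label{L:connected}
A connected Zariski closed subset of $\olB$ on which the isomorphism class of
$H(x)_\bQ$ is constant lies in one $R'$--class. Consequently each $E$--class is
projective, and its connected components are $R'$--classes.
\end{lemma}

\begin{proof}
Take an irreducible component of the subset, with generic point in $Z_I^*$. It lies
in $X_I$ by \eqref{E:XI}, and then in a fibre of $\Phi_I'$ by \ref{G3}. Connectedness
gives the first assertion. The second follows from the first and
Proposition \ref{P:finite}, since $R'$--classes are connected.
\end{proof}

%----------------------------------------------------------
\section{Construction of the completion}
%----------------------------------------------------------

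\subsection{The statement}\label{S:statement}

Call $I$ \emph{stable} if $\overline{R_I}\subset E$. We will see that $\emptyset$ is
stable. Let $R$ be the equivalence relation generated by $R'$ and the
$\overline{R_I}$ with $I$ stable. Give $\olP'=\olB/R'$ and $\olP=\olB/R$ the quotient
topologies, and let $\PS'$ and $\PS$ be the quotient maps. (As $\olB$ is compact, no
other Hausdorff topology can make these maps continuous.)

\begin{theorem}\label{T:top}
The relations $R'$ and $R$ are Zariski closed in $\olB\times\olB$. Moreover:
\begin{enumerate}[label=\textup{(\alph*)}]
\item The spaces $\olP'$ and $\olP$ are compact and metrizable. They contain $\wp'$
and $\wp$, respectively, as dense open subsets.
\item The maps $\PS'$ and $\PS$ are continuous proper extensions of $\Phi'$ and
$\Phi$, with projective fibres.
\item The fibres of $\PS'$ are the connected components of the fibres of $\PS$, and
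also of the $R^0$--classes. The map $\olP'\to\olP$ is continuous and proper, with
finite fibres.
\item Each of $\olP'$ and $\olP$ is the union of the images of the normal
quasi-projective varieties $\wp_I'$. The map from $\wp_I'$ onto its image is proper,
with finite fibres. In particular, the subspace topology on the image is the
quotient topology.
\item If $\olB/R^0$ has a Hausdorff topology making $\olB\to\olB/R^0$ continuous,
then $R=R^0$.
\end{enumerate}
\end{theorem}

\noindent The proof occupies \S\S\ref{S:arcs}--\ref{S:proof}.

\subsection{Limits along arcs}\label{S:arcs}

By an \emph{arc at $b\in Z_J^*$} we mean a holomorphic map $\alpha$ from a small disc
to $\olB$ with $\alpha(0)=b$. After shrinking, the punctured disc maps into one
stratum $Z_I^*$. Replace the parameter $s$ by $s^e$, and put $z=\log s/2\pi\bi$. For
$j\in J\setminus I$ we have $z_j=a_jz+h_j(s)$, with $a_j>0$ and $h_j$ holomorphic.
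Hence
\begin{equation}\label{E:arc}
  F(\alpha(s))=\exp(zN)F_s\,,\quad N=\tsum a_jN_j\,,\quad
  F_s=\exp(\tsum h_j(s)N_j)\,\psi(\alpha(s))\,,
\end{equation}
and $F_s$ is holomorphic at $s=0$. The $H(\alpha(s))$ form a variation over the
punctured disc. Let $H(\alpha)$ be the graded quotient of its limiting mixed Hodge
structure. It is unchanged by finite base change.

\begin{lemma}\label{L:arc}
We have $H(\alpha)_\bQ\simeq H(b)_\bQ$. If $I=\emptyset$, then $H(\alpha)\simeq H(b)$.
\end{lemma}

\begin{proof}
The $N_j$ act trivially on $\Gr^{W^J}$, so $(W^J,F_0)$ is a mixed Hodge structure
with graded quotient $H(b)$. This settles the case $I=\emptyset$.

In general $W^I_k$ is a sum of intersections of kernels and images of powers of
$N_I$. So it is a mixed Hodge substructure of $(W^J,F_0)$. By \ref{L2}, the weights
of $W^J$ on $\Gr_\ell^{W^I}$ have average $\ell$. Apply \eqref{E:count} to $W_k^I$,
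first with $(W^J,F_0)$ and then with $(W^I,F(\alpha(s)))$. Since $\exp(zN)$ preserves
$W^I$, we find that $\sum_{p\ge1}\dim(F_s^p\cap W^I_k)$ is the same for $s=0$ as for
$s\ne0$. By semicontinuity, so is each term. Thus the filtration induced by $F_s$ on
$\Gr^{W^I}$ converges to the one induced by $F_0$. With \ref{L2}, this identifies the
limiting mixed Hodge structure of the variation with $\Gr^{W^I}$ of $(W^J,F_0)$.
Therefore $H(\alpha)_\bQ\simeq\Gr^{W^I}H(b)_\bQ$. This is isomorphic to $H(b)_\bQ$,
because polarizable rational Hodge structures are semisimple.
\end{proof}

\begin{proposition}\label{P:limits}
We have $\overline{R_\emptyset}\subset E$, and $\overline{R_I'}\subset R'$ for every $I$.
\end{proposition}

\begin{proof}
Let $(b,b')\in\overline{R_I}$. By \ref{G2} there are arcs $\alpha$ at $b$ and $\alpha'$
at $b'$ with $(\alpha(s),\alpha'(s))\in R_I$ for $s\ne0$. Lift the two variations to
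maps $\varphi,\varphi'$ from a half plane to $D_I$, with monodromies $T,T'$. Then
$\varphi'(z)\in\Gamma_I\,\varphi(z)$ for all $z$. As $\Gamma_I$ is countable,
$\varphi'=\gamma\varphi$ identically for some isometry $\gamma$ of $(L_I,Q_I)$. There
are finitely many such isometries, and $\gamma\mapsto T'\gamma T^{-1}$ permutes them.
So the two variations are isomorphic after a finite base change. Lemma \ref{L:arc}
now gives
\begin{equation}\label{E:isog}
  H(b)_\bQ\simeq H(b')_\bQ\qquad\text{for all }(b,b')\in\overline{R_I}\,,
\end{equation}
and $H(b)\simeq H(b')$ if $I=\emptyset$.

Next let $(b,b')$ be a limit of pairs $(b_\nu,b_\nu')\in R_I'$, and let $A_\nu$ be the
$\Phi_I'$--fibre containing $b_\nu$ and $b_\nu'$. A subsequence of the compact
connected sets $A_\nu$ converges, in the Hausdorff metric, to a connected set
containing $b$ and $b'$. This limit lies in the Zariski closed set
$\{x\mid(b,x)\in\overline{R_I}\}$. So $b$ and $b'$ lie in one connected component of
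that set. By \eqref{E:isog} and Lemma \ref{L:connected}, $(b,b')\in R'$.
\end{proof}

\subsection{Chains have bounded length}

\begin{lemma}\label{L:chains}
Let $S\subset E$ be a symmetric, Zariski closed subset of $\olB\times\olB$ containing
every $R_I'$. Then the equivalence relation generated by $S$ is Zariski closed.
\end{lemma}

\begin{proof}
Let $S^m$ be the $m$--fold composite of $S$, and $S^m(b)=\{x\mid(b,x)\in S^m\}$. The
$S^m$ increase with $m$, and are Zariski closed because $\olB$ is projective. The sets
\[
  Y_m=\{b\in\olB\mid S^{m+1}(b)\ne S^m(b)\}
\]
are constructible and decreasing. An $S$--chain starting at $b$ stays in the $E$--class
of $b$, a finite union of fibres of the $\Phi_I'$ (Proposition \ref{P:finite}). A
shortest chain between two points meets each of these fibres at most twice. Hence
$\bigcap Y_m=\emptyset$.

The Zariski closures of the $Y_m$ stabilize, say at $Y$. For large $m$, each $Y_m$
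contains a dense open subset of $Y$. By Baire's theorem $Y$ is empty. So
$S^{m+1}=S^m$ for large $m$, and $S^m$ is the relation generated by $S$.
\end{proof}

\subsection{Proof of Theorem \ref{T:top}}\label{S:proof}

By Proposition \ref{P:limits}, $S'=\bigcup_I\overline{R_I'}$ generates $R'$, and
$\emptyset$ is stable. Apply Lemma \ref{L:chains} to $S'$ and to
$S'\cup\bigcup_{I\text{ stable}}\overline{R_I}$. It shows that $R'$ and $R$ are Zariski
closed. We also have $R'\subset R\subset E$.

\smallskip

(a), (b). The quotient of a compact metrizable space by a closed equivalence relation
is compact and metrizable, and the quotient map is proper. The fibres are Zariski
closed in $\olB$. The dense open set $B=\{c=c_\emptyset\}$ is a union of $E$--classes.
For $I\ne\emptyset$ we have $\overline{R_I}\subset Z\times Z$, so $R'$ and $R$ restrict
on $B$ to $R_\emptyset'$ and $R_\emptyset$. The images of $B$ are therefore open and
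dense, and homeomorphic to $B/R_\emptyset'$ and $B/R_\emptyset$. These are $\wp'$ and
$\wp$, because $\Phi'$ and $\Phi$ are proper.

\smallskip

(c). Both $R$ and $R^0$ lie between $R'$ and $E$, so the statements about fibres follow
from Lemma \ref{L:connected}. The map $\olP'\to\olP$ is a continuous map of compact
Hausdorff spaces, hence proper.

\smallskip

(d). Let $q$ be either quotient map. The $X_I$ cover $\olB$, and $q|_{X_I}$ factors
through $\wp_I'$. By \eqref{E:XI}, $X_I=Z_I\cap q^{-1}(q(X_I))$. Since $Z_I$ is compact,
$X_I\to q(X_I)$ is proper, and then so is $\wp_I'\to q(X_I)$. A fibre of $q|_{X_I}$ is the
intersection of $Z_I$ with a fibre of $q$, and so has finitely many connected
components. By \ref{G3}, each of them maps to a point of $\wp_I'$.

\smallskip

(e). Here $R^0$ is closed, so $\overline{R_I}\subset R^0\subset E$ for all $I$. Every $I$
is stable, and $R=R^0$. \qed

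\begin{remark}\label{R:all}
The map $\PS$ factors through $\Phi_I$ for every stable $I$. We do not know whether
unstable strata exist. To patch all the $\Phi_I$ in any case, let $R^+$ be the smallest
Zariski closed equivalence relation containing $R^0$. Since $\Phi$ is proper,
$R_\emptyset\cup(Z\times Z)$ is a Zariski closed equivalence relation, and it contains
$R^+$. So the proof of (a) and (b) applies to $\olB/R^+$, which is the union of the
images of the $\wp_I$. If every $I$ is stable, then $R^+=R$. Otherwise we do not claim
(c) or (d) for $R^+$.
\end{remark}

%----------------------------------------------------------
\section{Monodromy near a fibre, and descent}
%----------------------------------------------------------

In this section the local monodromy is unipotent, and $e=1$.

\begin{theorem}\label{T:descent}
There is an $m>0$, depending only on the rank of $V_\bZ$, such that $\Le^{\otimes m}$ is
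holomorphically trivial on a neighborhood of each fibre $A$ of $\PS'$, and descends to
$\olP'$. For neat $\Gamma$ this holds with $m=1$.
\end{theorem}

\noindent We show that $\Le$ is flat near $A$, and that its monodromy has finite order.

\subsection{The reduced limit filtration}

For a weight filtration $W$ and a decreasing filtration $F$, put
\[
  K_p(F)=\tsum_k\,W_k\cap F^{k-p}\,.
\]
We have $K(gF)=gK(F)$ whenever $g$ preserves $W$. Splitting $W$ and $F$ simultaneously
shows that $K_p(F)$ induces $F^{k-p}$ on $\Gr_k^W$.

Suppose that $(W,F)$ is a mixed Hodge structure with graded quotient $H$. Then the
complex conjugate $U_p$ of $K_p(F)$ induces $\bigoplus_{a\le p}H^{a,k-a}$ on $\Gr^W_k$.
This is complementary to $F^{p+1}\Gr_k^W$ for each $k$, so
\begin{equation}\label{E:opp}
  V_\bC=F^{p+1}\oplus U_p\,.
\end{equation}
A morphism of type $(-1,-1)$ sends $W_k\cap F^{k-p}$ into $W_{k-1}\cap F^{k-1-p}$, and so
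preserves $K(F)$. Thus the limiting mixed Hodge structure at $x\in\olB$ defines a triple
$(W,H(x),U)$ that is invariant under the local monodromy at $x$.

\begin{lemma}\label{L:flat}
There are a connected open neighborhood $X$ of $A$ and a flat triple $(W,H,U)$ on
$X\cap B$ that coincides, near each $a\in A$, with the triple defined by $a$.
\end{lemma}

\begin{proof}
Work in a chart at $a\in A$. Since $c$ is constant on $A$, all points $x\in A$ in the
chart have the same weight filtration $W$, and $H(x)$ is induced by $\psi(x)$. We claim
that
\begin{equation}\label{E:const}
  H(x)=H(a)\quad\text{and}\quad K(\psi(x))=K(\psi(a))
  \qquad\text{for }x\in A\text{ near }a\,.
\end{equation}
The spaces $W_k\cap\psi^p(x)$ have constant dimension on $A$, so these are analytic
conditions. It suffices to check them along each arc $\alpha$ in $A$ at $a$. The first
holds by \ref{G3}.

For the second, let $\sigma$ be a local section of $W_k\cap F^{k-p}(\alpha(s))$, $s\ne0$.
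By transversality its derivative lies in $W_k\cap F^{k-p-1}$. The filtration on $\Gr^W_k$
is constant, so in fact
\[
  \sigma'\ \in\ W_k\cap F^{k-p}+W_{k-1}\cap F^{k-1-p}\ \subset\ K_p\,.
\]
Hence, in the notation \eqref{E:arc}, $\exp(zN)K(F_s)$ is a constant filtration.
Replacing $z$ by $z+1$ shows that $N$ preserves it. So $K(F_s)$ is constant, and equals
$K(F_0)$ by continuity. Since every $N_j$ preserves $K(\psi(a))$, this gives
\eqref{E:const}.

For the same reason $K(F(x))=K(\psi(a))$. So the points of $A$ near $a$ define the same
triple as $a$. Let $\mathcal T$ be the locally constant sheaf on $B$ of all such triples
(a rational filtration, a Hodge structure on its graded quotient, and a complex
filtration), and let $\iota:B\to\olB$ be the inclusion. We have constructed a section of
$\iota_*\mathcal T$ over the compact set $A$. Such a section extends to a neighborhood
\cite[II.3.3.1]{Go}.
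\end{proof}

\subsection{Roots of unity}

\begin{lemma}\label{L:unity}
Let $\gamma$ be an automorphism of a Hodge structure $H$ of rank $r$, and put
$d^{p,q}=\det(\gamma|_{H^{p,q}})$. Then $d^{p,q}/d^{q,p}$ is a root of unity, of order
bounded in terms of $r$.
\end{lemma}

\begin{proof}
Choose a polarization. The adjoint $\gamma^\dagger$ is rational and preserves each
$H^{p,q}$, where it has determinant $d^{q,p}$. It commutes with $C$, so
$\gamma^\dagger=\gamma^*$ by \eqref{E:norm}.

Let $\tau\in\operatorname{Aut}(\bC)$ act on $H_\bQ\otimes\bC$. The subspace $\tau H^{p,q}$
is preserved by both $\gamma$ and $\gamma^\dagger$. Their restrictions to it are Hermitian
adjoints, with determinants $\tau d^{p,q}$ and $\tau d^{q,p}$. So
$|\tau(d^{p,q}/d^{q,p})|=1$ for every $\tau$. The eigenvalues of $\gamma$ are algebraic
units, so the ratio is an algebraic integer, of degree at most $r!$. Kronecker's theorem
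completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{T:descent}}

Take $X$ as in Lemma \ref{L:flat}. In a chart at $a\in A$, the sections
$\exp(\sum z_jN_j)v$, $v\in V_\bC$, trivialize $\cVe$. In this trivialization
$\cFe=\psi$, and $U$ is constant. So $U$ extends to a filtration of $\cVe|_X$. After
shrinking $X$, \eqref{E:opp} gives
\[
  \cFe^p\ \simeq\ \cVe/U_{p-1}\qquad\text{on }X\,.
\]
This makes $\det\cFe^p$, and hence $\Le$, flat on $X\cap B$. Nonzero flat sections extend
across $Z$ without zeros, because $\exp(\sum z_jN_j)$ is unipotent.

A monodromy operator $\gamma\in\Gamma$ of $X\cap B$ preserves the flat triple, and so
induces an automorphism of $H$. It acts on $\det(V_\bC/U_{p-1})$ by
$f_p=\prod_{a\ge p}\prod_qd^{a,q}$. Write $2p=(p+q)+(p-q)$, and note that $\gamma$ has
determinant $\pm1$ on each $\Gr^W_kV_\bZ$. We obtain
\[
  (f_1\cdots f_n)^2=\prod_{p,q}(d^{p,q})^{2p}
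  =\pm\prod_{p>q}\bigl(d^{p,q}/d^{q,p}\bigr)^{p-q}.
\]
By Lemma \ref{L:unity} this is a root of unity of bounded order.

The form $Q$ pairs $H^{p,q}$ with $H^{n-p,n-q}$, so $f_{n+1-p}=\pm f_p$. Let
$\chi(\gamma)$ be the monodromy of $\Le$. Then $f_1\cdots f_n$ equals $\pm\chi(\gamma)$ for
odd $n$, and $\pm\chi(\gamma)^2$ for even $n$. Hence $\chi^m=1$ for some $m$ depending only
on the rank. If $\Gamma$ is neat then $\chi=1$, since $\chi(\gamma)$ is a product of
eigenvalues of $\gamma$. A flat section now trivializes $\Le^{\otimes m}$ on $X$.

Finally, $\PS'$ is a closed map, so we may shrink $X$ to the preimage of an open subset of
$\olP'$. The transition functions between these trivializations are holomorphic. They are
therefore constant on the connected projective fibres of $\PS'$, and define a line bundle on
$\olP'$. \qed

\begin{remark}
For quasi-unipotent local monodromy the same proof applies in the coordinates
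$(t^{1/e},w)$. One takes $m$ divisible by $e$, and reads $\Le^{\otimes m}$ as the extension
that descends from these covers.
\end{remark}

\appendix

%----------------------------------------------------------
\section{Example}\label{S:example}
%----------------------------------------------------------

We show that $R^0$ need not be closed. The modular curve $Y(3)$ is $\mathbb P^1$ with four
cusps removed. Let $f:\olB\to\mathbb P^1$ be a double cover branched at two points of $Y(3)$,
with covering involution $\theta$. Put $B=f^{-1}(Y(3))$, and pull back the weight one variation
of the universal elliptic curve.

The map $\pi_1(B)\to\pi_1(Y(3))$ is onto, since a ramified double cover cannot factor through
a nontrivial unramified cover. So $\Gamma=\Gamma(3)$ and $\wp=Y(3)$, and $\Phi=f|_B$ is proper.
The divisor $Z$ consists of eight points. Each is a separate stratum, and hence an entire
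$R^0$--class. But $(x,\theta x)\in R^0$ for all $x\in B$. So for $b\in Z$ the pair
$(b,\theta b)$ lies in the closure of $R^0$ and not in $R^0$. No Hausdorff topology on
$\olB/R^0$ makes the projection continuous.

In this example $\olP'=\olB$, and $\olP=\mathbb P^1$ is the classical compactification of $Y(3)$.

\begin{thebibliography}{BFMT}

\bibitem[BBT]{BBT} B.~Bakker, Y.~Brunebarbe and J.~Tsimerman,
\emph{o-minimal GAGA and a conjecture of Griffiths},
Invent. Math. \textbf{232} (2023), 163--228.

\bibitem[BFMT]{BFMT} B.~Bakker, S.~Filipazzi, M.~Mauri and J.~Tsimerman,
\emph{Baily--Borel compactifications of period images and the b-semiampleness conjecture},
arXiv:2508.19215.

\bibitem[BKT]{BKT} B.~Bakker, B.~Klingler and J.~Tsimerman,
\emph{Tame topology of arithmetic quotients and algebraicity of Hodge loci},
J. Amer. Math. Soc. \textbf{33} (2020), 917--939.

\bibitem[CK]{CK} E.~Cattani and A.~Kaplan,
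\emph{Polarized mixed Hodge structures and the local monodromy of a variation of Hodge structure},
Invent. Math. \textbf{67} (1982), 101--115.

\bibitem[CKS]{CKS} E.~Cattani, A.~Kaplan and W.~Schmid,
\emph{Degeneration of Hodge structures},
Ann. of Math. \textbf{123} (1986), 457--535.

\bibitem[Go]{Go} R.~Godement,
\emph{Topologie alg\'ebrique et th\'eorie des faisceaux}, Hermann, 1958.

\bibitem[GGR]{GGR} M.~Green, P.~Griffiths and C.~Robles,
\emph{Analog of Satake--Baily--Borel for period maps}, arXiv:2010.06720.

\bibitem[Gr]{Gr} P.~Griffiths,
\emph{Periods of integrals on algebraic manifolds, III},
Publ. Math. IH\'ES \textbf{38} (1970), 125--180.

\bibitem[HLS]{HLS} Z.~Hu, K.~Liu and Y.~Shen,
\emph{Semiampleness of Hodge line bundles and b-semiampleness of the moduli part},
arXiv:2611.12744.

\bibitem[KP]{KP} M.~Kerr and G.~Pearlstein,
\emph{Naive boundary strata and nilpotent orbits},
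Ann. Inst. Fourier \textbf{64} (2014), 2659--2714.

\bibitem[Ko]{Ko} J.~Koll\'ar,
\emph{Singularities of the minimal model program}, Cambridge University Press, 2013.

\bibitem[LS]{LS} K.~Liu and Y.~Shen,
\emph{Projective completions of period maps by nilpotent orbits}, arXiv:2612.20476.

\bibitem[NN]{NN} M.~S.~Narasimhan and M.~V.~Nori,
\emph{Polarisations on an abelian variety},
Proc. Indian Acad. Sci. Math. Sci. \textbf{90} (1981), 125--128.

\bibitem[Sch]{Sch} W.~Schmid,
\emph{Variation of Hodge structure: the singularities of the period mapping},
Invent. Math. \textbf{22} (1973), 211--319.

\end{thebibliography}

\end{document}
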